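\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\NL{N_{\mathrm L}}
\newcommand\NH{N_{\mathrm H}}
\newcommand\NP{N_{\mathrm P}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}

\title[A bounded number of preemptions per job]
{Optimal multiprocessor scheduling with a bounded number of preemptions
per job}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a system of sporadic real-time tasks with implicit deadlines on $m$
identical processors. We give an online scheduler that meets all deadlines
whenever the total utilisation is at most $m$, and that makes on average at
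most $7$ preemptions and $7$ migrations per job, for every $m$, every task
system and every pattern of releases. The best earlier bound that we know
for an optimal scheduler is $O(\log m)$ per job, and it applies to periodic
tasks only.

The constant can be reduced to $5$ if no task has utilisation above $1/2$.
No scheduler can guarantee a constant below $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A real-time system runs a number of recurring tasks, each of which is
entitled to a fixed share of a processor. In the standard \emph{sporadic}
model with implicit deadlines, task $i$ releases jobs at unpredictable times,
at least $T_i$ apart, and each job needs $C_i\le T_i$ units of processing
within $T_i$ units of time. (The task is \emph{periodic} if the releases are
exactly $T_i$ apart.) The share $u_i:=C_i/T_i$ is the \emph{utilisation} of
the task. If there are $m$ processors, then deadlines can be guaranteed only
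when $\sum_i u_i\le m$, and a scheduler is called \emph{optimal} if it
guarantees them whenever this inequality holds. See Davis and Burns
\cite{DB} for a survey.

A processor runs one job at a time, so the shares have to be realised by
interrupting jobs and resuming them later, possibly on another processor.
These \emph{preemptions} and \emph{migrations} are costly. On a single
processor, the earliest deadline first rule (EDF) is optimal \cite{LL}, and
it makes on average at most one preemption per job, since it preempts only
when a job is released. The question studied here is whether an optimal
scheduler on $m$ processors can also manage with a number of preemptions per
job that is bounded independently of $m$.

Much of the work on optimal schedulers has been aimed at reducing this
number. The proportionately fair schedulers of Baruah, Cohen, Plaxton and
Varvel \cite{BCPV}, extended to sporadic tasks by Srinivasan and Anderson
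\cite{SA}, may preempt in every time slot. Later schedulers
\cite{ZMM,CRJ,DPfair} enforce proportionality only at deadlines, but a
deadline of one task may still interrupt the jobs of all the others. For
periodic tasks, the algorithm EKG of Andersson and Tovar \cite{AT} makes at
most $2k$ preemptions per job if the total utilisation is at most
$\frac{k}{k+1}m$, and it becomes optimal for $k=m$. (For similar trade-offs
with sporadic tasks, see \cite{AB,BA}.) The best bound that we know at full
utilisation is due to Regnier, Lima, Massa, Levin and Brandt \cite{RUN},
whose algorithm RUN makes $O(\log m)$ preemptions per job. They observed
fewer than 3 per job in all their simulations.

RUN requires that each job is released exactly at the deadline of the
preceding job of its task. Its extension SPRINT \cite{SPRINT} allows sporadic
releases, but it is not defined for all task systems. The algorithms U-EDF
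\cite{UEDF} and QPS \cite{QPS} are optimal for sporadic tasks and make few
preemptions in simulations, but we know no bound independent of $m$ for them,
or for any other optimal scheduler.

We show that the answer to the question is yes, also for sporadic tasks: 7
preemptions per job are enough.

Our scheduler arranges the processors in a row, and gives each of them a
group of tasks. A group may be slightly too large for its processor, and it
then borrows time from the next one. Several of the ingredients are known.
The row goes back to McNaughton \cite{McN}, and is used in \cite{AT}. From
QPS \cite{QPS} we take the ideas that a group borrows only while all its
tasks are active, and that the job released last is then treated separately.
Giving a migrating task priority over the local ones is common in
semi-partitioned scheduling, see e.g.\ \cite{ABD,HIME}. Tasks of large
utilisation are handled by scheduling their idle time, as in RUN \cite{RUN}.

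The new ingredient is the rule for lending. In QPS, the borrowed share becomes
one more task in the lender's group, which may then have to borrow in its
turn, so a single release can be passed on through a long hierarchy of
processors. We instead lend time as early as possible, in instalments that
are limited by the deadlines of the lender. The lender is then never in debt,
and its own need to borrow depends only on its own jobs. Hence a release
affects only the neighbouring groups.

Section \ref{S:notation} describes the model, and Section \ref{S:results}
contains the theorems. The scheduler is constructed and analysed in Section
\ref{S:light} for tasks of small utilisation, and Section \ref{S:heavy}
reduces the general case to this one. The lower bound is proved in Section
\ref{S:lower}, and Section \ref{S:problems} lists some open problems. The
proofs do not depend on any of the results cited above.

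\section{Notation}\label{S:notation}

We use a model that is a little more general than the sporadic one. (Apart
from allowing gaps between jobs, it is the model of \cite{RUN}.) There are $n$
\emph{tasks}, with utilisations $u_1,\dots,u_n\in(0,1]$. We write
$u(G):=\sum_{i\in G}u_i$ for a set $G$ of tasks, and $U:=\sum_{i=1}^n u_i$.
Task $i$ is \emph{light} if $u_i\le1/2$, and \emph{heavy} otherwise.

Each task releases a sequence of \emph{jobs}. A job $J$ has a release time
$r_J\ge0$, a deadline $d_J>r_J$ and a \emph{window} $[r_J,d_J)$. Its
\emph{work} is
\begin{equation}\label{work}
 u_J(d_J-r_J),
\end{equation}
where $u_J$ is the utilisation of its task. We assume only that the jobs of
one task have disjoint windows, and that finitely many jobs are released in
each bounded time interval. A job is \emph{active} throughout its window,
even if it has been finished, and a task is active when one of its jobs is.
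A job of a task in $G$ is called a job of $G$.

A \emph{schedule} specifies for each real $t\ge0$ a set of at most $m$ jobs
that \emph{run} at time $t$. This set is a right-continuous function of $t$,
with finitely many changes in each bounded interval. A job may run from its
release until it is \emph{finished}, i.e., until it has run for the time
\eqref{work}. The schedule is \emph{valid} if every job is finished by its
deadline. An \emph{online scheduler} knows $u_1,\dots,u_n$ in advance, but it
learns of a job, and of its deadline, only when the job is released. Ties
between equal deadlines are always broken by a fixed order of the tasks.

A job is \emph{preempted} at time $t$ if it runs just before $t$, does not
run at $t$, and is not finished at $t$. We let $\Pi(t)$ be the number of
preemptions in $[0,t]$, and $N(t)$ the number of jobs released in $[0,t]$.
Further, $N(t)=\NL(t)+\NH(t)$, where the two terms count the jobs of light
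and of heavy tasks.

\begin{remark}\label{R:migr}
A schedule in this sense does not name the processors. We can always let a
job keep its processor as long as it runs, and give any free processor to a
job that starts or resumes. A job then changes processor only after it has
been preempted, so there are at most $\Pi(t)$ migrations in $[0,t]$. We
therefore count only preemptions. (The numbered processors in Section
\ref{S:light} serve only to decide which jobs run.)
\end{remark}

Let $G$ be a non-empty set of tasks. Choose one job from each task in $G$. If
the intersection of their windows is a non-empty interval $[s,e)$, we call it
a \emph{peak} of $G$. The following facts are immediate, since the windows of
each task are disjoint.
\begin{itemize}
\item[(P1)] The peaks of $G$ are disjoint, and their union is the set of
times at which all tasks in $G$ are active.
\item[(P2)] If $[s,e)$ is a peak of $G$, then $s$ is the release time of a
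job of $G$, and $e$ is the deadline of a job of $G$ that is active throughout
the peak. In particular, the peak is known online at time $s$.
\item[(P3)] No job of $G$ has its release time or deadline in the interior of
a peak of $G$.
\end{itemize}

\section{Main results}\label{S:results}

\subsection{Upper bounds}
Our main result is the following. It is proved in Section \ref{S:heavy}.

\begin{theorem}\label{T:main}
Suppose that $U\le m$. Then there is an online scheduler that, for every
sequence of jobs, produces a valid schedule on $m$ processors such that
\begin{equation}\label{main}
 \Pi(t)\le 5\NL(t)+7\NH(t)\le 7N(t),\qquad t\ge0.
\end{equation}
\end{theorem}

Note that \eqref{main} holds at every time, with no additive term, and that
the constants do not depend on $m$, $n$, the utilisations or the lengths of
the windows. Taking all windows of task $i$ to have length $T_i$, and using
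Remark \ref{R:migr}, we obtain the result announced in the introduction.

\begin{corollary}\label{C:sporadic}
There is an optimal online scheduler for sporadic tasks with implicit
deadlines on $m$ identical processors that makes on average at most $7$
preemptions and at most $7$ migrations per job. If $u_i\le 1/2$ for every
$i$, then $7$ may be replaced by $5$. \qed
\end{corollary}

\begin{remark}
In practice $C_i$ is only an upper bound, and a job may finish early without
warning. We may then follow the same schedule, and leave the processor idle
when it would have run a job that has finished. This creates no new
preemptions, so the results still hold.
\end{remark}

\begin{remark}
Suppose that the jobs of task $i$ have a relative deadline $D_i$ that may
differ from $T_i$. Using windows of length $\min(D_i,T_i)\ge C_i$, we see
that \eqref{main} holds, with $u_i:=C_i/\min(D_i,T_i)$, whenever these
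densities have sum at most $m$. This condition is not necessary for
feasibility, and for general deadlines no optimal online scheduler exists
\cite{FGB}.
\end{remark}

The main step in the proof is the following special case, in which we need a
slightly sharper bound. Let $W(t)$ be the number of jobs released in $[0,t]$
that do not run at their release time.

\begin{theorem}\label{T:light}
Suppose that $U\le m$ and that at most one task is heavy. Then there is an
online scheduler that, for every sequence of jobs, produces a valid schedule
on $m$ processors such that
\begin{equation}\label{light}
 \Pi(t)\le 5N(t)-2W(t),\qquad t\ge0.
\end{equation}
\end{theorem}

\subsection{A lower bound}
A simple example shows that Theorem \ref{T:main} is best possible up to the
value of the constant, for every $m$, and even for schedulers that know the
future.

\begin{theorem}\label{T:lower}
For every $m\ge1$ and $\varepsilon>0$, there is a sporadic task system with
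$U=m$, and a finite sequence of jobs released by it, such that every valid
schedule has at least $1-\varepsilon$ preemptions per job.
\end{theorem}

In this example a single job is preempted arbitrarily many times, so the
averaging over jobs in Corollary \ref{C:sporadic} cannot be avoided.

\begin{remark}
All our bounds concern the worst case. We have made no simulations, and we do
not claim that our scheduler makes fewer preemptions than RUN or QPS on
typical inputs.
\end{remark}

\section{Proofs for light tasks}\label{S:light}

In this section we prove Theorem \ref{T:light}. We number the tasks so that
$u_1\ge u_2\ge\dots\ge u_n$; thus $u_i\le1/2$ for $i\ge2$.

\subsection{The groups}

\begin{lemma}\label{L:groups}
Let $k:=\lceil U\rceil$. There is a partition of the tasks into groups
$G_1,\dots,G_k$, where $G_k$ may be empty, and there are numbers $x_1=0$ and
$x_2,\dots,x_k\in(0,\frac12]$, such that
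\begin{align}
 x_p+u(G_p)&=1+x_{p+1}, && p<k, \label{g1}\\
 x_k+u(G_k)&\le1, \label{g2}\\
 x_{p+1}\le u_i&\le 1-x_p, && p<k,\ i\in G_p. \label{g3}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $G_1,\dots,G_{p-1}$ and $x_p\le1/2$ have been defined. If the
remaining tasks have total utilisation at most $1-x_p$, let them form $G_p$,
and stop. Otherwise, let $G_p$ be the shortest initial segment of the
remaining tasks with $x_p+u(G_p)>1$, and define $x_{p+1}>0$ by \eqref{g1}.
By minimality, $x_{p+1}$ is at most the utilisation of the last task in
$G_p$, which is the smallest one in the group. This is the first inequality
in \eqref{g3}. The last task in $G_p$ is not task 1, since $x_1+u_1\le1$.
Hence $x_{p+1}\le1/2$, and the construction can continue.

The second inequality in \eqref{g3} is trivial for $p=1$. For $p\ge2$ it
holds because $u_i\le1/2$ and $x_p\le1/2$.

Finally, if the construction stops with $G_l$, then summing \eqref{g1} gives
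$U=l-1+x_l+u(G_l)$, where $0<x_l+u(G_l)\le1$. Thus $l=\lceil U\rceil$.
\end{proof}

We use the processors $1,\dots,k$, where $k\le m$. Processor $p$ belongs to
$G_p$, but it will sometimes be \emph{lent} to $G_{p-1}$, at the rate $x_p$.

\subsection{The lending rule}
Processor 1 is never lent. For $2\le p\le k$, processor $p$ is lent only
during the peaks of $G_{p-1}$. Let $[s,e)$ be such a peak. For $t\in[s,e)$,
define the \emph{horizon}
\begin{equation}\label{h}
 h(t):=\min\bigl(\{e\}\cup\{d_J: J\text{ is a job of $G_p$ active at time }t\}\bigr).
\end{equation}
Thus $t<h(t)\le e$. Let $L(t)$ be the time during which processor $p$ has
been lent in $[s,t]$. The rule is that
\begin{equation}\label{lend}
 \text{processor $p$ is lent at time $t$}\iff L(t)<x_p\bigl(h(t)-s\bigr).
\end{equation}
This is well defined: $h$ is a right-continuous step function, and on each
interval where $h$ is constant, the processor is lent during a (possibly
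empty) initial part, until $L$ reaches $x_p(h-s)$ or the interval ends. The
rule is online, and it depends only on the windows of the jobs of $G_{p-1}$
and $G_p$.

A \emph{loan} is a maximal subinterval of a peak during which the processor
is lent.

\begin{lemma}\label{L:lend}
Let $1\le p\le k$.
\begin{itemize}
\item[(i)] If $p\ge2$ and $[s,e)$ is a peak of $G_{p-1}$, then processor $p$
is lent at time $s$, and it is lent for exactly $x_p(e-s)$ units of time
during the peak.
\item[(ii)] Let $a<b$, and suppose that at every time in $[a,b)$ some job of
$G_p$ with deadline at most $b$ is active. Then processor $p$ is lent for at
most $x_p(b-a)$ units of time in $[a,b)$.
\item[(iii)] Every loan of processor $p$ begins either at the start of a peak
of $G_{p-1}$ or at the deadline of a job of $G_p$.
\end{itemize}
\end{lemma}

\begin{proof}
There is nothing to prove for $p=1$, so let $p\ge2$ and consider a peak
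$[s,e)$ of $G_{p-1}$. The function $L(t)-x_p(t-s)$ is continuous and
piecewise linear, and it vanishes at $s$. It decreases only while the
processor is not lent, and at such times it is positive, by \eqref{lend} and
$h(t)>t$. Hence
\begin{equation}\label{ahead}
 L(t)\ge x_p(t-s),\qquad s\le t\le e.
\end{equation}

(i): The processor is lent at $s$ because $L(s)=0$ and $h(s)>s$. Since
$h\le e$, the function $L$ grows only while it is less than $x_p(e-s)$. Thus
$L(e)\le x_p(e-s)$, and equality holds by \eqref{ahead}.

(ii): Suppose that the peak meets $[a,b)$, and let $[a',b')$ be the
intersection. On this interval $h\le\min(b,e)=b'$, so $L$ grows there only
while it is less than $x_p(b'-s)$. Consequently, using \eqref{ahead} at $a'$,
\begin{equation*}
 L(b')-L(a')\le\max\bigl(0,\;x_p(b'-s)-L(a')\bigr)\le x_p(b'-a').
\end{equation*}
The result follows by summing over the peaks, which are disjoint.

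(iii): If a loan begins at $t\in(s,e)$, then \eqref{lend} and the continuity
of $L$ show that $h$ jumps upwards at $t$. By \eqref{h}, this happens only
when a job of $G_p$ ceases to be active.
\end{proof}

\subsection{The scheduler}
For every $p<k$ and every peak $[s,e)$ of $G_p$, choose one job $A$ of $G_p$
that is released at time $s$, and call it the \emph{leader} of the peak.
Different peaks have different leaders. The \emph{quota} of $A$ is
\begin{equation}\label{quota}
 (u_A-x_{p+1})(e-s),
\end{equation}
which is non-negative by \eqref{g3}. The last group $G_k$ has no leaders.

Each group has a \emph{queue}. A job $J$ that is not a leader enters the
queue of its group at time $a_J:=r_J$. The leader $A$ of a peak $[s,e)$
enters the queue at time $a_A:=e$, unless $d_A=e$, in which case it never
enters. The jobs of $G_p$ are run by the following rules, of which the first
two apply only during the peaks of $G_p$, with $p<k$.
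\begin{itemize}
\item[(R1)] Whenever processor $p+1$ is lent, it runs the leader of the
current peak.
\item[(R2)] Whenever neither processor $p$ nor processor $p+1$ is lent, and
the leader of the current peak has so far run on processor $p$ for less than
its quota, processor $p$ runs the leader.
\item[(R3)] At all other times when processor $p$ is not lent, it runs the
unfinished job in the queue of $G_p$ with the earliest deadline, if there is
one.
\end{itemize}
These rules are online, and they give only finitely many changes in a bounded
interval. No processor is given two jobs at once. Moreover, no job runs on
two processors at once, because (R1) and (R2) exclude each other, and a leader
is not in the queue during its peak.

\begin{example}
Let $m=2$, and take five tasks with $u_i=2/5$. Then $G_1=\{1,2,3\}$,
$G_2=\{4,5\}$ and $x_2=1/5$. Suppose that the tasks in $G_1$ release jobs
with window $[0,10)$, and that those in $G_2$ release jobs with windows
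$[0,5)$ and $[5,10)$. Then $G_1$ has the peak $[0,10)$. Let its leader belong
to task 1; the quota is 2. The horizon is first 5 and then 10, so the loans
are $[0,1)$ and $[5,6)$. The schedule is as follows.
\begin{center}
\begin{tabular}{l|cccccc}
time & $[0,1)$ & $[1,3)$ & $[3,5)$ & $[5,6)$ & $[6,8)$ & $[8,10)$\\
\hline
task on processor 1 & 2 & 1 & 2 & 2 & 3 & 3\\
task on processor 2 & 1 & 4 & 5 & 1 & 4 & 5
\end{tabular}
\end{center}
There are seven jobs and two preemptions, at times 1 and 3. A single loan
$[0,2)$ would have caused a missed deadline at time 5.
\end{example}

\begin{lemma}\label{L:leader}
The leader $A$ of a peak $[s,e)$ receives its full quota by (R2), and it runs
for exactly $u_A(e-s)$ units of time during the peak.
\end{lemma}

\begin{proof}
Let $A$ be a job of $G_p$. By Lemma \ref{L:lend}(i), processor $p+1$ is lent
for exactly $x_{p+1}(e-s)$ units of time during the peak. By (P2) and Lemma
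\ref{L:lend}(ii), processor $p$ is lent for at most $x_p(e-s)$. The time
during which neither is lent is therefore at least
\begin{equation*}
 (1-x_p-x_{p+1})(e-s)\ge(u_A-x_{p+1})(e-s),
\end{equation*}
where we have used \eqref{g3}. Thus $A$ receives the quota \eqref{quota} by
(R2), and a further $x_{p+1}(e-s)$ by (R1).
\end{proof}

Consequently, a leader that never enters the queue meets its deadline, and
every job $J$ that enters the queue does so with the remaining work
\begin{equation}\label{remain}
 u_J(d_J-a_J).
\end{equation}

\begin{lemma}\label{L:valid}
The schedule is valid.
\end{lemma}

\begin{proof}
Fix $p$. Let $\ell(t):=u_A-x_{p+1}$ if $p<k$ and $t$ lies in a peak of $G_p$
with leader $A$, and let $\ell(t):=0$ otherwise. Let $q(t)$ be the sum of
$u_J$ over the jobs $J$ of $G_p$ that enter the queue and satisfy
$a_J\le t<d_J$. We claim that
\begin{equation}\label{load}
 x_p+\ell(t)+q(t)\le1,\qquad t\ge0.
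\end{equation}
For $p=k$, this follows from \eqref{g2}. Let $p<k$. In a peak with leader $A$
we have $q(t)\le u(G_p)-u_A$. Outside the peaks, some task $i\in G_p$ is
inactive, so $q(t)\le u(G_p)-u_i\le u(G_p)-x_{p+1}$ by \eqref{g3}. In both
cases $\ell(t)+q(t)\le u(G_p)-x_{p+1}$, and \eqref{load} follows from
\eqref{g1}.

Suppose now that some job of $G_p$ misses its deadline, and let $b$ be the
earliest deadline that is missed in $G_p$. Call a job of $G_p$ \emph{urgent}
if its deadline is at most $b$. Let $a<b$ be minimal such that the queue
contains an unfinished urgent job at every time in $[a,b)$. By minimality,
all urgent jobs that entered the queue before $a$ are finished at $a$, and
some job enters the queue at $a$. Thus $a$ is a release time or a deadline of
a job of $G_p$, and $b$ is a deadline. By (P3), every peak of $G_p$ is
either contained in $[a,b)$ or disjoint from it.

Processor $p$ is never idle in $[a,b)$, and its time there is divided into
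three parts.

First, it may be lent. Since no deadline before $b$ is missed, an urgent job
that is in the queue and unfinished at a time in $[a,b)$ is active at that
time. Lemma \ref{L:lend}(ii) therefore shows that this part is at most
$x_p(b-a)$.

Secondly, it may run leaders by (R2). This part is the sum of the quotas for
the peaks contained in $[a,b)$, which is $\int_a^b\ell(t)\dd t$.

Thirdly, it may run jobs by (R3). These are urgent jobs that entered the
queue at time $a$ or later. By \eqref{remain}, all such jobs together bring
at most $\int_a^b q(t)\dd t$ units of work to the queue. One of them is
unfinished at $b$, so this part is strictly less than $\int_a^bq(t)\dd t$.

Adding the three parts, we obtain
\begin{equation*}
 b-a<\int_a^b\bigl(x_p+\ell(t)+q(t)\bigr)\dd t,
\end{equation*}
which contradicts \eqref{load}.
\end{proof}

\subsection{Counting the preemptions}

\begin{proof}[Proof of Theorem \ref{T:light}]
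By Lemma \ref{L:valid}, it remains only to show \eqref{light}. Suppose that a
job $J$ of $G_p$ is preempted at time $\tau$. We consider the rule by which
it was run just before $\tau$.

\emph{Case 1: $J$ was run by (R1).} Then a loan of processor $p+1$ ends at
$\tau$, and $J$ is the leader that used it.

\emph{Case 2: $J$ was run by (R2).} It may be that $J$ completes its quota at
$\tau$. If not, then $\tau$ still belongs to the peak, by Lemma
\ref{L:leader}, and $J$ would run at $\tau$ by (R1) or (R2) if processor $p$
were not lent. Hence a loan of processor $p$ begins at $\tau$.

\emph{Case 3: $J$ was run by (R3).} It may be that a loan of processor $p$
begins at $\tau$, or that a job enters the queue of $G_p$ at $\tau$. If
neither happens, then $J$ is still first in the queue and processor $p$ is
not lent, so processor $p$ must run a leader $A$ at $\tau$ by (R2). In
particular, processor $p+1$ is not lent at $\tau$, and Lemma \ref{L:lend}(i)
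shows that $\tau$ is not the start of the peak. Just before $\tau$, the leader
$A$ had quota left and processor $p$ was not lent, but (R2) did not apply.
Hence processor $p+1$ was lent. Thus a loan of processor $p+1$ ends at
$\tau$, and its leader $A$ is \emph{not} preempted at $\tau$.

It follows that every preemption is of at least one of the following types.
\begin{itemize}
\item[(a)] It occurs at the end of a loan, as in Case 1 or in the last
alternative of Case 3. These two possibilities exclude each other, so there
is at most one such preemption for each loan.
\item[(b)] A leader is preempted when it completes its quota. This happens at
most once for each leader.
\item[(c)] A job of $G_p$ running on processor $p$ is preempted at a time when
a loan of processor $p$ begins, or when a job enters the queue of $G_p$. For
each $p$, there is at most one such preemption at any given time.
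\end{itemize}

Fix $t$, write $N:=N(t)$, and let $N^*$ be the number of leaders released in
$[0,t]$. Then $N^*$ is also the number of peaks of $G_1,\dots,G_{k-1}$ that
start in $[0,t]$, and at most $N$ jobs have their deadlines in $[0,t]$.

By Lemma \ref{L:lend}(iii), at most $N^*+N$ loans begin in $[0,t]$, and this
bounds the number of preemptions of type (a). There are at most $N^*$ of type
(b). For type (c), recall that a leader enters the queue at the end of a
peak, which is a deadline in its group. Together with Lemma
\ref{L:lend}(iii), this shows that the time of the preemption is the start of
a peak of $G_{p-1}$, the deadline of a job of $G_p$, or the release time of a
job of $G_p$ that is not a leader. Summing over $p$, we find at most
$N^*+N+(N-N^*)=2N$ preemptions of type (c). Altogether,
\begin{equation*}
 \Pi(t)\le 3N+2N^*.
\end{equation*}
Finally, every leader runs at its release time, by Lemma \ref{L:lend}(i) and
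(R1). Thus $N^*\le N-W(t)$, and \eqref{light} follows.
\end{proof}

\section{Proofs for heavy tasks}\label{S:heavy}

We now allow arbitrary utilisations. The plan is to give the heavy tasks
almost enough processors of their own, and to represent what is missing by
new tasks, to which Theorem \ref{T:light} applies.

\subsection{Teams and proxies}
For a heavy task $i$, let $v_i:=1-u_i\in[0,\frac12)$, and define $v(H)$ and
$v_J$ in the same way as $u(H)$ and $u_J$. Go through the heavy tasks in any
order and collect them into \emph{teams}, closing a team $H$ as soon as
$v(H)\ge1/2$. The tasks that are left at the end, if any, form one more team.
Then $v(H)<1$ for every team, and $v(H)\ge1/2$ for all teams but at most one.

For each team $H$ we create a new task, the \emph{proxy} of $H$, with
utilisation
\begin{equation}\label{proxy}
 w_H:=1-v(H)=u(H)-(|H|-1)\in(0,1].
\end{equation}
The proxy has one job for each peak of $H$, and the window of this job is the
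peak. By (P1) and (P2), these windows are disjoint, and they are known online.

Reserve $|H|-1$ processors for each team $H$, and let $m_0$ be the total
number of reserved processors. The \emph{auxiliary system} consists of the
light tasks and the proxies. It has at most one heavy task, and by
\eqref{proxy} its total utilisation is $U-m_0\le m-m_0$. We schedule it on the
remaining $m-m_0$ processors by Theorem \ref{T:light}. The jobs of the
original light tasks run exactly as in this schedule.

Consider a team $H$. Outside its peaks, it has at most $|H|-1$ active jobs,
and we run all of them that are unfinished. During a peak, while the proxy
job runs, the team uses the processor of that job as well as its own, and
again all its unfinished active jobs run. During the remainder of the peak,
one of the $|H|$ active jobs \emph{rests}, and all the others run unless they
are finished.

To choose the resting job, give each job $J$ of $H$ an \emph{allowance},
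which equals $v_J(d_J-r_J)$ at its release and decreases at rate 1 while $J$
rests. The resting job is the one with the earliest deadline among the active
jobs of $H$ (finished or not) that have a positive allowance.

\begin{lemma}\label{L:rest}
Whenever a job of $H$ has to rest, some active job of $H$ has a positive
allowance. Consequently, all jobs of $H$ meet their deadlines.
\end{lemma}

\begin{proof}
Let $b_J(t)$ be the allowance of $J$ at time $t$. We show by induction over
time that the rule can be followed, and that for every $t$ that is not in the
interior of a peak of $H$,
\begin{equation}\label{suffix}
 \sum_{J:\;d_J\ge D}\bigl(b_J(t)-v_J(d_J-t)\bigr)\ge0
 \qquad\text{for all real }D,
\end{equation}
where the sum is over the jobs of $H$ that are active at time $t$.

A newly released job contributes 0 to \eqref{suffix}. The jobs that cease to
be active at a given time are those with the smallest deadline, so after
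their removal each sum in \eqref{suffix} is empty or equals one of the old
sums. Between the peaks the allowances are constant, so no term decreases. It
remains to consider the passage of a peak $[s,e)$.

Let $\mathcal J$ be the set of jobs of $H$ that are active in the peak. The
proxy job runs for exactly $w_H(e-s)$ units of time, all within the peak, so
the total time of rest is $v(H)(e-s)$. By \eqref{suffix} with $t=D=s$,
\begin{equation}\label{total}
 \sum_{J\in\mathcal J}b_J(s)-v(H)(e-s)
 \ge\sum_{J\in\mathcal J}v_J(d_J-e)\ge0.
\end{equation}
Hence the allowances suffice throughout the peak, and the left-hand side of
\eqref{total} equals $\sum_{J\in\mathcal J}b_J(e)$.

Fix $D$ and let $\mathcal J_D:=\{J\in\mathcal J:d_J\ge D\}$. If no job in
$\mathcal J_D$ rests during the peak, then the sum over $\mathcal J_D$ in
\eqref{suffix} does not decrease from $s$ to $e$. If some job in
$\mathcal J_D$ rests, then at that time all jobs in
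$\mathcal J\setminus\mathcal J_D$ have allowance 0, since they have earlier
deadlines. In this case, by \eqref{total},
\begin{equation*}
 \sum_{J\in\mathcal J_D}b_J(e)=\sum_{J\in\mathcal J}b_J(e)
 \ge\sum_{J\in\mathcal J}v_J(d_J-e)
 \ge\sum_{J\in\mathcal J_D}v_J(d_J-e).
\end{equation*}
Thus in both cases the sum over $\mathcal J_D$ is non-negative at time $e$.
Deadlines and releases at $e$ preserve \eqref{suffix}, as seen above, and the
induction is complete.

A job $J$ of $H$ thus rests for at most $(1-u_J)(d_J-r_J)$ units of time. At
all other times in its window it runs, until it is finished. Hence it meets
its deadline.
\end{proof}

\subsection{Counting the preemptions}

\begin{proof}[Proof of Theorem \ref{T:main}]
The scheduler just described is online and uses at most $m$ processors. The
schedule is valid by Theorem \ref{T:light} and Lemma \ref{L:rest}.

A job of a team $H$ can be preempted at time $\tau$ only by beginning to
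rest. Then $\tau$ lies in a peak $[s,e)$ of $H$, the proxy job of this peak
does not run at $\tau$, and no other job of $H$ is preempted at $\tau$. By
(P3), the set of active jobs of $H$ is constant in the peak. Hence one of the
following holds.
\begin{itemize}
\item[(i)] $\tau=s$. Then the proxy job does not run at its release time.
\item[(ii)] $\tau>s$, and the proxy job runs just before $\tau$. Then it is
preempted at $\tau$, or it becomes finished at $\tau$.
\item[(iii)] $\tau>s$, and another job of $H$ rests just before $\tau$. Then
the allowance of that job runs out at $\tau$.
\end{itemize}

Fix $t$, and omit it from the notation. Let $\NP$ be the number of proxy jobs
released in $[0,t]$, and let $\Pi'$ and $W'$ be the quantities $\Pi$ and $W$
for the auxiliary system. By Theorem \ref{T:light},
\begin{equation}\label{aux}
 \Pi'\le5(\NL+\NP)-2W'.
\end{equation}
The preemptions of the original light jobs, together with the preemptions in
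(ii) at which the proxy job is preempted, number at most $\Pi'$. There are at
most $\NP$ other preemptions in (ii), at most $W'$ in (i), and at most $\NH$
in (iii). Hence, by \eqref{aux},
\begin{equation*}
 \Pi\le\Pi'+\NP+W'+\NH\le5\NL+6\NP+\NH.
\end{equation*}
Different peaks of a team start at different release times of its jobs, so
$\NP\le\NH$. This proves \eqref{main}.
\end{proof}

\begin{remark}
The scheduler is also cheap to run. The teams and groups are found by sorting
the tasks once. After that, something has to be done only at a release, a
deadline or a completion, or when a loan, a quota or an allowance runs out.
The proofs above show that there are $O(N(t))$ such events in $[0,t]$. Each
event concerns a bounded number of teams and groups. Peaks are detected by
counting the active tasks, while the horizons, the queues, the candidates for
resting and the pending events can be kept in heaps. Thus the scheduler needs
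on average $O(\log(n+1))$ arithmetic operations and comparisons per job.
\end{remark}

\section{Proof of the lower bound}\label{S:lower}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $0<\eta<1/2$ and let $K$ be a positive integer. Take $m-1$ tasks with
$u_i=1$ and one task with $u_i=1-\eta$, all with $T_i=2K$, and let each of
them release one job at time 0. Denote the job of utilisation $1-\eta$ by
$B$. Add one task with $u_i=\eta$ and $T_i=1$, which releases jobs at the
times $0,2,\dots,2K-2$; we call these jobs short. Then $U=m$, and there are
$m+K$ jobs.

In a valid schedule, the jobs of utilisation 1 occupy $m-1$ processors
throughout $[0,2K)$, so $B$ never runs together with a short job. Moreover,
$B$ runs during all but $2\eta K$ units of time in $[0,2K)$. It therefore runs
at some time in at least $(1-2\eta)K$ of the $K$ intervals $[2j+1,2j+2)$,
$0\le j<K$. Between any two of these intervals lies the window of a short
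job, and $B$ does not run while that job does. Hence $B$ is preempted at
least $(1-2\eta)K-1$ times. If $\eta$ is small and $K$ is large, this exceeds
$(1-\varepsilon)(m+K)$.
\end{proof}

\section{Some open problems}\label{S:problems}

Let $c$ be the infimum of the constants that can replace $7$ in Corollary
\ref{C:sporadic} for all $m$. We have shown that $1\le c\le7$, and we have no
reason to believe that the upper bound is sharp.

\begin{problem}
What is $c$? In particular, is $c>1$?
\end{problem}

Like RUN and QPS, our scheduler works in continuous time, and a loan may end
at a non-integer time even if all data are integers. The schedulers in
\cite{BCPV,SA,ZMM} switch only at integer times.

\begin{problem}
Suppose that all $C_i$, $T_i$ and release times are integers. Is there an
optimal online scheduler that switches only at integer times, and makes
$O(1)$ preemptions per job?
\end{problem}

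Finally, the groups in Lemma \ref{L:groups} are computed from the
utilisations, so it is essential for us that these are known in advance.

\begin{problem}
Suppose that there are no fixed tasks, but that each job $J$ arrives with its
own utilisation $u_J\le1$, and that the active jobs always have total
utilisation at most $m$. Can an online scheduler meet all deadlines with
$O(1)$ preemptions per job?
\end{problem}

\end{document}
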